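# Misaligned Supersymmetry of One-Loop String Interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Misaligned supersymmetry is a cancellation between the numbers of bosons and fermions in a tachyon-free string spectrum. We extend it to the couplings of these states. For every one-loop $N$-point function, in rational and irrational vacua alike, we bound the boson-minus-fermion sum of products of cubic couplings in a window of fixed width around the mass level $n$. The bound has the form $e^{C\sqrt n}$, with a rate fixed by the low-lying states in the loop. For heterotic strings at vanishing momentum invariants, and at each order of the low-energy expansion, the rate is at most $8\pi/\sqrt3$, compared with the Hagedorn rate $(4+2\sqrt2)\pi$. This constant is optimal: a two-point function of the $O(16)\times O(16)$ string attains it. For type II strings the corresponding rate is at most half the Hagedorn rate, and the sum regulated by proper time grows no faster than a power.

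---

Modular invariance is a symmetry of the worldsheet, but some of its consequences can be stated entirely in spacetime. One of them concerns vacua without spacetime supersymmetry. If such a vacuum has no tachyons, its bosons and fermions still balance, although they do so at different masses. Dienes called this *misaligned supersymmetry* [1,2]. Here we ask whether the balance survives when each state is weighted by its interactions.

The question matters because only the vacuum amplitude counts states with unit weight. In any other loop amplitude a state enters through its couplings, and equal numbers of bosons and fermions need not make equal contributions. Ref. [1] closes by noting that a treatment of general $N$-point functions would have to include both interactions and unphysical states. We give such a treatment at one loop.

Much is known about the spectrum itself. Kutasov and Seiberg related the absence of tachyons to an asymptotic boson/fermion cancellation [3]. Dienes showed that the sector average of the net degeneracies grows more slowly than the Hagedorn rate [2], and supertrace identities followed [4]. This average was later shown to vanish for a class of models [5], and then for tachyon-free vacua with finitely many characters [6]. Supertrace identities have also been obtained for amplitudes whose external momenta can be neglected or factored out [7]. In conformal field theory, modular covariance gives asymptotics for averaged three-point coefficients [8]. None of these works controls graded, level-matched products of couplings around a general loop.

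We first define these products and state a general bound. We then give an example which saturates it, and finally supply the proofs. We use the circle method [9], independent left- and right-moving moduli as in [10], and band-limited averaging windows as in [11]. Our averages run over actual states, and so differ from the sector averages of interpolating functions in [2,5,6].

We begin with the way couplings enter a one-loop integrand. We use light-cone gauge with $k^+=0$ on the external legs [12], set $\alpha'=4$, and write $e(x)=e^{2\pi ix}$. The worldsheet theory consists of $D-2$ free bosons $X$ and a compact unitary theory $\mathcal C$. The latter contains the internal fields and the worldsheet fermions, and incorporates the GSO projection.

A state has worldsheet energies $(h,\tilde h)$, which include the vacuum energy but not the transverse momentum. Its worldsheet spin $J=h-\tilde h$ is an integer. It is physical if $J=0$, and then its (mass)$^2$ is $h$. For heterotic strings $h\ge-1$ and $\tilde h\ge-\frac12$. For type II strings both energies are at least $-\frac12$.

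Let $V_1,\dots,V_N$ be local primary operators. Each is a finite sum of products of $e^{ik_j\cdot X}$, derivatives of $X$, and an operator of $\mathcal C$. The transverse momenta may be complex, but the invariants $k_i\cdot k_j$ are real. On-shell vertex operators of any mass are of this form.

Place $V_j$ at $z_j=u_j+v_j\tau$, with $u_j,v_j$ real. Let $F$ be the torus correlator, with the spacetime $(-1)^F$ in the trace and the loop momentum integrated. We assume three standard properties.

1. The number of states of $\mathcal C$ with $h+\tilde h\le E$ is $e^{O(\sqrt E)}$.
2. Each operator $\mathcal O$ of $\mathcal C$ obeys a polynomial energy bound: $(2+h+\tilde h)^{-\nu_0}\,\mathcal O\,(2+h+\tilde h)^{-\nu_0}$ is bounded for some $\nu_0$.
3. $F$ is periodic in the $u_j,v_j$ and modular covariant.

Rationality is not assumed. We include in $F$ a power of $\tau_2$ chosen so that covariance takes the form

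$$
F(\gamma\tau,\gamma\tilde\tau;\,a\mathbf u-b\mathbf v,\,d\mathbf v-c\mathbf u)=(c\tau+d)^wF(\tau,\tilde\tau;\mathbf u,\mathbf v),\qquad \gamma=\begin{pmatrix}a&b\\c&d\end{pmatrix}\in SL_2(\mathbb Z),\tag{1}
$$

where $\tilde\tau=\bar\tau$ and $w$ is an integer. On-shell amplitudes have $w=0$.

Suppose that the $v_j$ are distinct modulo 1, and order the operators cyclically by $v_j$. The loop then consists of $N$ lines. Let $\beta_j>0$ and $\sigma_j$ be the increments of $v$ and $u$ along line $j$. The $\beta_j$ sum to 1 and are the Feynman parameters. Inserting states on every line gives

$$
F=T^\kappa\sum_{\mathbf h}a_{\mathbf h}(T)\;e\Big(\sum_jJ_j\sigma_j\Big)\;e(\tau H-\tilde\tau\tilde H),\qquad T=\frac{\tau-\tilde\tau}{2i}.\tag{2}
$$

Here $\kappa$ is a constant, $\mathbf h$ lists the energies on the $N$ lines, and

$$
H=\sum_j\beta_jh_j+Q,\qquad \tilde H=\sum_j\beta_j\tilde h_j+Q,\qquad Q=\sum_{i<j}\beta_i\beta_j\,k_{ij}^2,\tag{3}
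$$

with $k_{ij}$ the momentum entering between lines $i$ and $j$. We call $(H,\tilde H)$ the *effective energies* of the term.

If the vertices do not contain the loop momentum, then

$$
a_{\mathbf h}={\rm Str}\,(\Pi_1V_1\,\Pi_2V_2\cdots\Pi_NV_N),
$$

where $\Pi_j$ projects onto the energies $(h_j,\tilde h_j)$. This is the graded sum of products of cubic couplings around the loop. In general, the loop integration turns $a_{\mathbf h}$ into a polynomial of bounded degree in $1/T$.

As we show below, (2) converges for independent $\tau,\tilde\tau$ with ${\rm Im}\,\tau>0>{\rm Im}\,\tilde\tau$. Eq. (1) extends to this domain by analytic continuation, whenever the $v_j$ are distinct in both frames.

Now fix the Feynman parameters and impose level-matching on every line:

$$
g(T)=T^{-\kappa}\!\int_0^1\!dx\!\int_{[0,1]^N}\! d^Nu\;F(x+iT,x-iT;\mathbf u,\mathbf v)=\sum_{\rm physical}a_{\mathbf h}(T)\,e^{-4\pi TH}=\int e^{-4\pi TE}\,d\mu(E).\tag{4}
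$$

The $\mathbf u$ integral makes all the $J_j$ equal, and the $x$ integral sets their common value to zero. The last equality defines a measure $\mu$. Terms without powers of $1/T$ give atoms at $E=H$, and each power $T^{-r}$ spreads its atom into the density $(4\pi)^r(E-H)^{r-1}/(r-1)!$ on $E>H$. Thus $\mu$ is the analogue, with interactions, of the net degeneracies $a_{nn}$ of [1].

To average $\mu$ near level $n$, we form

$$
S(n)=\int\phi(E-n)\,d\mu(E),\qquad \phi(s)=\int_{-t_0}^{t_0}\chi(t)\,e^{-4\pi its}\,dt.\tag{5}
$$

The function $\chi$ is smooth, is supported in $[-t_0,t_0]$, and satisfies $|\chi^{(m)}|\le B^{m+1}(m!)^{3/2}$ for some $B$. An example is $\exp[-(1-t^2/t_0^2)^{-2}]$, and convolution squares give non-negative windows. Integration by parts yields

$$
|s^m\phi(s)|\le B_1^{m+1}(m!)^{3/2},\qquad\text{hence}\qquad \phi(s)=O\big(e^{-B_2|s|^{2/3}}\big),\quad B_2>0.\tag{6}
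$$

The window therefore decays faster than the spectrum grows. Its width, of order $1/t_0$, does not depend on $n$.

Let $K$ be the set of effective energies that occur in (2) with non-zero coefficient, for any ordering and any Feynman parameters. With $H_-=\max(-H,0)$, define

$$
\Gamma(H,\tilde H)=\sqrt{H_-}+\sqrt{\tilde H_-},\qquad \Gamma_*=\sup_K\Gamma .
$$

**Theorem 1.**

*(a) For every $C>4\pi\Gamma_*$ there is a $t_0>0$ such that $S(n)=O(e^{C\sqrt n})$, for every window (5) and every fixed choice of positive Feynman parameters.*

*(b) If $H+\tilde H\ge0$ on $K$, then $g(y)$ is bounded by a power of $1/y$ as $y\to0^+$.*

*Both statements also hold for unphysical states, with any fixed spins $J_j$ on the lines and with $E=\frac12(H+\tilde H)$.*

The absence of tachyons turns this into a universal bound.

**Corollary.** *Suppose that the vacuum is tachyon-free, and that $Q\ge-\omega$ for all orderings and Feynman parameters, with $\omega\ge0$. Then*

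$$
\Gamma_*^2\le\tfrac43(1+4\omega)\quad\text{(heterotic)},\qquad \Gamma_*^2\le\max\big(\tfrac12+\omega,\,4\omega\big)\quad\text{(type II)}.\tag{7}
$$

*For type II strings with $\omega=0$, part (b) applies.*

*Proof.* A heterotic state with $\tilde h<0$ cannot have $J=0$, since it would be a tachyon. It cannot have $J<0$, since $h\ge-1$. Hence $h\ge\tilde h+1$, and so

$$
h+3\tilde h\ge-1.\tag{8}
$$

The same inequality is immediate when $\tilde h\ge0$. It follows that $H+3\tilde H\ge-1-4\omega$ on $K$. If both effective energies are negative, Cauchy–Schwarz gives $\Gamma^2\le\frac43(-H-3\tilde H)$. Otherwise $\Gamma^2\le1+\omega$.

For type II strings the same reasoning gives $h+\tilde h\ge0$, so $H+\tilde H\ge-2\omega$. Then $\Gamma^2\le2(-H-\tilde H)$ if both effective energies are negative, and $\Gamma^2\le\frac12+\omega$ otherwise. ∎

The case $\omega=0$ includes any number of zero-momentum insertions, and all massless two- and three-point functions. It also includes every coefficient in the low-energy expansion of a massless $N$-point integrand. For these we have:

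| | Hagedorn rate | Bound on $4\pi\Gamma_*$ |
|---|---|---|
| heterotic | $(4+2\sqrt2)\pi\approx21.5$ | $8\pi/\sqrt3\approx14.5$ |
| type II | $4\sqrt2\,\pi$ | $2\sqrt2\,\pi$ |

The rates in (7) stay below the Hagedorn rate for $\omega\le\frac14$. This range contains the massless four-point functions whose Mandelstam invariants are all at most $4/\alpha'$.

These bounds express a real cancellation. For $V_1=V_2=\partial X^1\bar\partial X^1$, every physical state has a transition of at least unit strength to the next level, through $\alpha^1_{-1}\tilde\alpha^1_{-1}$. The sum without $(-1)^F$ therefore grows at least as fast as the number of physical states. Theorem 1 says that its bosonic and fermionic parts agree to exponential accuracy.

No single state of a tachyon-free string has both energies negative, so each has $\Gamma\le1$. One might then expect a rate of at most $4\pi$. The following example shows that interactions raise it to the full value in (7).

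Consider the ten-dimensional $O(16)\times O(16)$ string [13] in bosonized form. Its states carry lattice momenta $(p;\tilde p)$ in the following classes of $D_8\oplus D_8$ and $D_4$:

$$
\text{bosons: }(oo,ss;\,v),\ (vc,cv;\,o),\qquad \text{fermions: }(os,so;\,s),\ (vv,cc;\,c).
$$

The energies are $h=\frac12p^2-1$ and $\tilde h=\frac12\tilde p^2-\frac12$, plus oscillator numbers. Let $V$ be the lattice vertex operator with momentum $(p_0;\tilde p_0)\in(vc;v)$, where $p_0^2=3$ and $\tilde p_0^2=1$. It is a local primary of weight $(\frac32,\frac12)$, and it maps bosons to bosons and fermions to fermions. We normalize it to have matrix elements of modulus one between lattice ground states.

Take $V_1=V$, $V_2=V^\dagger$ and $\beta_1=\beta$. Then $Q=0$, $\kappa=-3$, $w=2$, and $a_{\mathbf h}$ is a graded sum of squared couplings.

**Theorem 2.** *In this example, for all sufficiently small $t_0$,*

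$$
S(n)=-\frac{9\sqrt3}{128}\,\big[\chi(0)\cos4\pi\beta+o(1)\big]\,(3n)^{-15/4}\,e^{8\pi\sqrt{n/3}}\qquad(n\to\infty),\tag{9}
$$

$$
g(y)=-\frac{9}{64}\,\big[\cos4\pi\beta+o(1)\big]\,y^6\,e^{4\pi/(3y)}\qquad(y\to0^+).\tag{10}
$$

*Hence the constant $8\pi/\sqrt3$ cannot be lowered, and the power-law bound for type II strings does not extend to heterotic strings.*

The mechanism is simple. This model has unphysical tachyons with energies $(-1,0)$ and $(\frac12,-\frac12)$, and $V$ turns one into the other. In the modular-transformed channel, let the loop spend $\frac56$ of its proper time in the first state and $\frac16$ in the second. Its effective energies are then $(-\frac34,-\frac1{12})$. Both are negative, and $\Gamma=2/\sqrt3$.

We now turn to the proofs. A modular transformation can make some of the Feynman parameters very small. We therefore need a bound on (2) that deteriorates only as a power of $\delta=\min_j\beta_j$. Write $Y={\rm Im}\,\tau$ and $\tilde Y=-{\rm Im}\,\tilde\tau$.

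**Lemma.** *Let $1/\epsilon\ge3$ be an integer. The terms of (2) can be collected into finite groups, $F=T^\kappa\sum_\ell T^{-r_\ell}f_\ell$, with bounded $r_\ell\ge0$, such that*

$$
|f_\ell|\le m_\ell\,e^{-2\pi(H_\ell Y+\tilde H_\ell\tilde Y)},\qquad \sum_\ell m_\ell\,e^{-2\pi y(H_\ell+\tilde H_\ell)}\le(\epsilon\delta y)^{-\nu}e^{A/y}\tag{11}
$$

*for $Y,\tilde Y>0$ and $0<y\le1$. In each coordinate, $(H_\ell,\tilde H_\ell)$ is within $\epsilon$ of the effective energies of the terms in its group. The constants $A,\nu$ do not depend on $\epsilon$ or on the positions.*

*Proof.* $F$ is a finite sum of products of a correlator of $\mathcal C$ and a correlator of $X$.

For $\mathcal C$, divide the energy plane into squares of side $\epsilon$, and group the terms by the square occupied on each line. A group is a supertrace of a product of $N$ finite blocks. Its modulus is at most the rank of any one of the projectors, times the product of the norms of the blocks.

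By assumption 2, these norms are bounded by powers of the energies, times the propagators evaluated at the lower corners of the squares. The corners define $(H_\ell,\tilde H_\ell)$. We take the rank on a line with $\beta_j\ge1/N$. By assumption 1, the sum over squares on that line is at most $\epsilon^{-2}e^{O(1/y)}$. No rank appears on the other lines, so each of them contributes only a power of $1/(\epsilon\delta y)$.

For $X$, Wick's theorem gives

$$
T^{1-D/2}(\eta\tilde\eta)^{2-D}\,e^{-4\pi TQ}\prod_{i<j}(\vartheta_{ij}\tilde\vartheta_{ij})^{2k_i\cdot k_j},\qquad \vartheta_{ij}=\prod_{m\ge0}\frac{(1-\zeta q^m)(1-\zeta^{-1}q^{m+1})}{(1-q^{m+1})^2},
$$

times a polynomial in $1/T$, the $\beta_j$, and derivatives of $\log\vartheta_{ij}$, $\log\eta$ and their right-moving partners. Here $q=e(\tau)$ and $\zeta=e(z_i-z_j)$, with $0<v_i-v_j<1$. At $Y=y$, both $|\zeta|$ and $|q/\zeta|$ are at most $e^{-2\pi\delta y}$.

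Expand in monomials, and majorize each factor $(1-z)^s$ by $(1-|z|)^{-|s|}$. The product is then bounded by $(\delta y)^{-O(1)}e^{O(1/y)}$, and each logarithmic derivative by a power of $1/(\delta y)$.

The $X$ oscillators shift energies by integers, so they map squares to squares. Multiplying the two expansions, and discarding groups whose coefficients all vanish, gives (11). ∎

The same majorants apply to $\log\vartheta_{ij}$ itself. The Lemma therefore holds, with $Q=0$ and a larger $\kappa$, for each Taylor coefficient under a common rescaling of massless momenta. In lattice models such as our example, the Wick argument covers $\mathcal C$ as well.

At fixed Feynman parameters we may also bound each matrix element separately. This gives

$$
\sum_{\mathbf h,r}|a_{\mathbf h,r}|\,e^{-2\pi y(H+\tilde H)}\le e^{A'/y}\qquad(0<y\le1),\tag{12}
$$

where $a_{\mathbf h,r}$ is the coefficient of $T^{-r}$, and $A'$ depends on $\delta$. In particular (2) converges absolutely, and the total variation of $\mu$ below $E$ is $e^{O(\sqrt E)}$.

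**Proof of Theorem 1.** Put $T=y+it$, so that $\tau=x-t+iy$ and $\tilde\tau=x+t-iy$ in (4). Fix $\epsilon$ and an integer $P\ge2$, set $t_0=1/(4P^2)$, and let $y\to0$ with $|t|\le t_0$. Primes denote quantities in the transformed frame of (1).

*Step 1: arcs.* Cut the $x$ circle at the mediants of the Farey fractions of order $P$. The arc around $-d/c$, with $1\le c\le P$, has endpoints satisfying

$$
\frac1{2P}\le|cx+d|\le\frac1P.
$$

On this arc we shall use a transformation $\gamma$ with bottom row $(c,d)$.

Extend the arc to the rectangle of complex $x$ on which $Y=2y\theta$ and $\tilde Y=2y(1-\theta)$, with $\epsilon\le\theta\le1-\epsilon$. For small $y$, both $|c\tau+d|$ and $|c\tilde\tau+d|$ lie between $2\epsilon y$ and $2/P$ on this rectangle. Since $Y'=Y/|c\tau+d|^2$, and similarly for $\tilde Y'$, we have

$$
y_0\le Y'\le\frac1{2c^2y\,\theta},\qquad y_0\le\tilde Y'\le\frac1{2c^2y\,(1-\theta)},\qquad y_0\equiv\tfrac12\epsilon P^2y.\tag{13}
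$$

On the vertical sides, $|c\tau+d|$ and $|c\tilde\tau+d|$ are at least $1/(4P)$, so $Y',\tilde Y'\le1$ there. All powers of $T$, $T'$ and $c\tau+d$ that occur are holomorphic in the rectangle and bounded by powers of $1/y$.

*Step 2: separating the operators.* As $\mathbf u$ varies, the transformed coordinates $v_j'=dv_j-cu_j$ collide, and there the transformed expansion is useless. We avoid these points by replacing the $\mathbf u$ integral, for real $x$, with an average over a grid $\mathbf u^0+M^{-1}\mathbb Z^N$, where $M=\lceil y^{-3}\rceil$.

The error consists of terms of (2) in which some difference of spins is a non-zero multiple of $M$. In such a term some $|J_j|\ge M/2$, so $H+\tilde H\ge\delta M/2-O(1)$. By (12), the error is at most

$$
y^{-O(1)}\exp\big(-\tfrac12\pi\delta yM+2A'/y\big).
$$

This tends to zero, uniformly in $\mathbf u^0$.

On each arc, choose $\mathbf u^0$ so that $dv_j-cu_j^0=j/(NM)$. At every grid point we then have $v_j'\in j/(NM)+M^{-1}\mathbb Z$, and hence

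$$
\delta'\ge\frac1{NM}.\tag{14}
$$

The Lemma now applies in the transformed frame, with a loss of only a power of $y$.

*Step 3: a separate contour for each group.* Apply (1) at each grid point and expand the transformed correlator as in the Lemma. For the group $\ell$, put $\rho=\sqrt{(H_\ell)_-}$ and $\tilde\rho=\sqrt{(\tilde H_\ell)_-}$. Keeping the endpoints fixed, move its $x$ contour to the height

$$
\theta=\epsilon+(1-2\epsilon)\frac{\rho}{\rho+\tilde\rho},
$$

or to $\theta=\frac12$ if $\rho=\tilde\rho=0$. Then

$$
\frac{\rho^2}\theta+\frac{\tilde\rho^2}{1-\theta}\le\frac{(\rho+\tilde\rho)^2}{1-2\epsilon}.
$$

In (13), use the upper bounds for negative energies and the lower bounds for positive ones. On the whole contour, including its vertical pieces, this gives

$$
|f_\ell|\le O(1)\;m_\ell\,e^{-2\pi y_0(H_\ell+\tilde H_\ell)}\exp\frac{\pi(\rho+\tilde\rho)^2}{(1-2\epsilon)\,c^2y}.\tag{15}
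$$

By (11) and (14), the factors before the last exponential sum to at most $y^{-O(1)}\exp[2A/(\epsilon P^2y)]$. Moreover $\rho+\tilde\rho\le\Gamma_*+2\sqrt\epsilon$.

Given $C>4\pi\Gamma_*$, first take $\epsilon$ small and then $P$ large. For small $y$ we obtain

$$
|g(y+it)|\le\exp\frac{C^2}{16\pi y}\qquad(|t|\le t_0).\tag{16}
$$

*Step 4: from $g$ to $S$.* Set $y=C/(8\pi\sqrt n)$ and $L=\lfloor y^{-3/2}\rfloor$, and introduce the usual almost-analytic extension of $\chi$,

$$
\chi_L(t)=\sum_{m=0}^L\frac{(-iy)^m}{m!}\,\chi^{(m)}(t).
$$

The $m$-th term is at most $B(By\sqrt m)^m$. Since $y\sqrt L\to0$, we have $\chi_L=\chi+o(1)$ uniformly. We claim that

$$
S(n)=\int\chi_L(t)\,e^{4\pi Tn}\,g(T)\,dt+o(1).\tag{17}
$$

With $s=E-n$, integration by parts shows that the integral in (17) equals

$$
\int d\mu(E)\;\phi(s)\,e^{-4\pi ys}\sum_{m\le L}\frac{(4\pi ys)^m}{m!}.
$$

The factor multiplying $\phi(s)$ differs from 1 by at most

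$$
\frac{|4\pi ys|^{L+1}}{(L+1)!}\max(1,e^{-4\pi ys}).
$$

The maximum is $e^{O(\sqrt n)}$, because $E$ is bounded below. Applying (6) at order $2m$ gives $|s|^m|\phi(s)|\le B_3^m(m!)^{3/2}|\phi(s)|^{1/2}$ for $m\geq1$. By (6) and (12), $\int|\phi(E-n)|^{1/2}d|\mu|=e^{O(\sqrt n)}$. The error in (17) is therefore at most

$$
\big(4\pi B_3\,y\sqrt{L+1}\,\big)^{L+1}e^{O(\sqrt n)}.
$$

This tends to zero, since $L$ is of order $n^{3/4}$ and the base tends to zero. Combining (16) and (17) gives $S(n)=O(e^{C\sqrt n})$, which is part (a).

*Step 5: the remaining statements.* For part (b), take $t=0$, $P=\lceil y^{-1/2}\rceil$ and $\epsilon=1/\lceil1/y\rceil$. Use the grids of Step 2, and leave the contours on the real axis. On each arc $|c\tau+d|^2\le5y$, so

$$
\tfrac15\le Y'=\tilde Y'\le1/y.
$$

Since $H_\ell+\tilde H_\ell\ge-2\epsilon$, we get $|f_\ell|\le e^{4\pi}m_\ell\,e^{-2\pi(H_\ell+\tilde H_\ell)/5}$. By (11) and (14), the sum over groups is bounded by a power of $1/y$.

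To select fixed spins $J_j$, insert $e\big(-\sum_jJ_j(\sigma_j+\beta_jx)\big)$ in (4). This factor is holomorphic and bounded on the rectangles, and it shifts the frequencies in Step 2 by constants. All the estimates are unchanged. ∎

**Proof of Theorem 2.** In this model all energies lie in $\frac12\mathbb Z$, so $h+3\tilde h=J+4\tilde h$ is an integer. Equality in (8) holds for only two types of state, both bosonic:

- type $\mathsf L$, with energies $(-1,0)$ and $J=-1$;
- type $\mathsf R$, with energies $(\frac12,-\frac12)$ and $J=1$.

All other states have $h+3\tilde h\ge0$.

Exactly two matrix elements of $V$ join these types:

$$
(0;-\tilde p_0)\to(p_0;0),\qquad(-p_0;0)\to(0;\tilde p_0).
$$

They give two terms in (2), each with coefficient 1, and with $J_1-J_2=\pm2$. If the line of type $\mathsf R$ has Feynman parameter $\lambda$, these terms have $H=-\rho^2$ and $\tilde H=-\tilde\rho^2$ for $\lambda\le\frac23$, where

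$$
\rho^2=1-\tfrac32\lambda,\qquad\tilde\rho^2=\tfrac12\lambda.
$$

Their value of $\Gamma$ has a unique maximum on $0\le\lambda\le1$, near which

$$
\Gamma^2=\tfrac43-4(\lambda-\tfrac16)^2+O\big((\lambda-\tfrac16)^3\big).
$$

Every other term has $\Gamma^2\le1.32$. To see this, note that such a term contains at most one of the two types, with total Feynman parameter $\lambda_0$, say. Then $H+3\tilde H\ge-\lambda_0$, so $\Gamma^2\le\max(1,\frac43\lambda_0)$. This suffices for $\lambda_0\le0.99$. For $\lambda_0>0.99$, type $\mathsf L$ gives $\tilde H\ge-0.005$ and $\Gamma<1.08$, while type $\mathsf R$ gives $H>0$ and $\Gamma^2\le\frac12$.

Take $\epsilon$ small and $P$ large. By (15), all contributions are then exponentially smaller than $e^{4\pi/(3y)}$, except those of the two special terms on the arc $c=1$ with $\frac1{12}\le\lambda\le\frac14$.

On that arc $\tau'=-1/\tau$, $\mathbf u'=\mathbf v$ and $T'=T/(\tau\tilde\tau)$. The prefactor in (4) becomes

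$$
T^3\,\tau^{-2}\,T'^{-3}=\tau\tilde\tau^3.
$$

The grid for $\lambda$ consists of the midpoints of $M$ equal intervals, and is symmetric under $\lambda\to1-\lambda$. The phases $e(\pm2\beta)$ of the two terms thus combine. The dominant part of $g(T)$ is

$$
\frac{2\cos4\pi\beta}{M}\sum_\lambda\int dx\;\tau\tilde\tau^3\;e\Big(\frac{\rho^2}\tau-\frac{\tilde\rho^2}{\tilde\tau}\Big).\tag{18}
$$

Move the contour to $\theta=\rho/(\rho+\tilde\rho)$. The vertical pieces contribute only powers of $y$. On the horizontal piece write

$$
\tau=y(\xi+2i\theta),\qquad\tilde\tau=y\big(\tilde\xi-2i(1-\theta)\big).
$$

Insert (18) into (17), with $y=(3n)^{-1/2}$. Then $dx\,dt=\frac12y^2\,d\xi\,d\tilde\xi$, and the full exponential is $e^{2\pi\Psi/y}$, where

$$
\Psi=\frac{i\rho^2}{\xi+2i\theta}-\frac{i\tilde\rho^2}{\tilde\xi-2i(1-\theta)}+\frac{2-i\xi+i\tilde\xi}{3}.
$$

The real part of $\Psi$ decreases strictly with $|\xi|$ and $|\tilde\xi|$. At $\xi=\tilde\xi=0$ it equals $\frac12\Gamma^2+\frac23$. Its unique maximum is therefore at $\xi=\tilde\xi=0$ and $\lambda=\frac16$, where $\theta=\frac34$. The linear terms vanish there, and

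$$
\Psi=\tfrac43-\tfrac29\xi^2-\tfrac23\tilde\xi^2-2(\lambda-\tfrac16)^2+\text{cubic terms},\qquad\tau\tilde\tau^3=-\tfrac3{16}y^4\ \text{ at the maximum}.
$$

The grid spacing $y^3$ is much smaller than the Gaussian width $\sqrt y$, so the sum over $\lambda$ may be replaced by an integral. The three Gaussian integrals give $\frac32\sqrt y$, $\frac{\sqrt3}2\sqrt y$ and $\frac12\sqrt y$. Laplace's method then yields

$$
S(n)=2\big[\chi(0)\cos4\pi\beta+o(1)\big]\cdot\big(-\tfrac3{16}y^4\big)\cdot\tfrac12y^2\cdot\tfrac{3\sqrt3}8\,y^{3/2}\;e^{8\pi/(3y)},
$$

which is (9).

For (10), set $t=0$ in (18). Then $\xi=\tilde\xi$ and $dx=y\,d\xi$, and the last term of $\Psi$ is absent. The two Gaussian integrals give $\frac34\sqrt y$ and $\frac12\sqrt y$, and (10) follows. ∎

Several extensions remain open. The operator in Theorem 2 is a zero-momentum local operator, so the heterotic constant is optimal in the class covered by Theorem 1. We have not determined whether an amplitude with only on-shell massless legs attains it, or whether the type II constant is optimal. Our estimates hold at fixed positive Feynman parameters, and do not address the tadpole and mass-shift divergences that arise when vertex operators collide. Finally, although the external states are arbitrary, we have treated only one loop. A limit in which several loops become heavy together would require a similar estimate on the moduli space of higher-genus surfaces.
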